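\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bup}{\boldsymbol{\upsilon}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cov}{\operatorname{covol}}

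\title{Approximation by primes on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that almost every point $y$ of a non-degenerate analytic manifold in $(0,\infty)^n$, of dimension greater than $n/2$, has infinitely many approximations $\Vert qy-p\Vert_\infty<q^{-1/n+\varepsilon}$ in which $q$ and all the coordinates of $p$ are prime. The exponent $1/n$ is best possible. It is also attained on many manifolds of lower dimension, including all Veronese surfaces, and non-degeneracy alone gives the exponent $1/(2n-1)$. Earlier results, beginning with those of Harman and Jones, concerned particular curves and lines. We also obtain a lower bound for the Hausdorff dimension of the set of points with better approximations.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Dirichlet's theorem provides, for each $y\in\R^n$, infinitely many $(q,p)\in\mathbb{N}\times\Z^n$ with $\Vert qy-p\Vert_\infty<q^{-1/n}$. Its proof by the pigeonhole principle gives no control over the arithmetic of the solutions. Let us call an integer vector \emph{prime} if all of its coordinates are prime numbers, and for $\tau>0$ put
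\[ \cP_n(\tau):=\{y\in(0,\infty)^n:\ \Vert qy-p\Vert_\infty<q^{-\tau}\text{ for infinitely many prime }(q,p)\in\Z^{n+1}\}.\]
Harman (for $n=1$) and Jones proved versions of Khintchine's theorem for prime vectors, which have the following consequence.

\begin{Theorem}[\cite{Ha88}, \cite{Jo01}, Harman, Jones]\label{thm ambient}
If $\tau<1/n$ then almost every point of $(0,\infty)^n$ lies in $\cP_n(\tau)$.
\end{Theorem}

Our subject is whether this property passes to submanifolds. Throughout, a \emph{non-degenerate manifold} is a connected real-analytic submanifold $\cM\subset(0,\infty)^n$, of dimension $d\geqslant1$ and codimension $m=n-d\geqslant 1$, which lies in no affine hyperplane. One direction is given by the solution of Sprind\v{z}uk's conjecture, which does not require primality.

\begin{Theorem}[\cite{KM98}, Kleinbock-Margulis]\label{thm KM}
If $\cM$ is non-degenerate and $\tau>1/n$, then almost no point of $\cM$ lies in $\cP_n(\tau)$.
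\end{Theorem}

For the other direction one has to find prime vectors very close to the cone over $\cM$. The first such result was the following.

\begin{Theorem}[\cite{HJ02}, Harman-Jones]
Let $\theta>1$ and $\tau<3/16$. Then $(x,x^\theta)\in\cP_2(\tau)$ for almost every $x>0$.
\end{Theorem}

Baier and Ghosh \cite{BG15} raised the problem of developing a metric theory of approximation by primes on manifolds. They treated lines \cite{BG15,BG17}, with primality imposed on only some of the coordinates. Recently Jiang has improved their exponent for lines \cite{Ji26a}, and has also studied power curves \cite{Ji26b}. All of this work concerns special sets of dimension one, and we know of no earlier result for general manifolds. Here we determine the critical exponent whenever the dimension exceeds the codimension.

\begin{Theorem}[Main theorem, high-dimensional version]\label{thm simple}
Let $\cM\subset(0,\infty)^n$ be a non-degenerate manifold of dimension $d>n/2$, and let $\tau<1/n$. Then almost every point of $\cM$ lies in $\cP_n(\tau)$.
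\end{Theorem}

For example, almost every point of the unit sphere in $\R^3$ with positive coordinates admits infinitely many quadruples of primes with $\vert qy_i-p_i\vert<q^{-1/3+\varepsilon}$ for $i=1,2,3$. By Theorem \ref{thm KM}, the number $1/3$ cannot be increased.

The method applies in lower dimensions too, unless $\cM$ conceals a curve.

\begin{Definition}[Curve index]
The \emph{curve index} $\kappa$ of $\cM$ is the largest $k$ for which there are linearly independent affine functions $\ell_0,\dots,\ell_k$ on $\R^n$, and a non-empty open subset of $\cM$, on which the map $(\ell_1/\ell_0,\dots,\ell_k/\ell_0)$ is defined and has rank at most $1$.
\end{Definition}

On $\R^n$ such a map is a submersion, so its rank on $\cM$ is at least $k-m$. Hence $1\leqslant\kappa\leqslant m+1$, and the next result contains Theorem \ref{thm simple}.

\begin{Theorem}[Main theorem, arbitrary dimension]\label{thm general}
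Let $\cM\subset(0,\infty)^n$ be a non-degenerate manifold with curve index $\kappa$, and let $\tau<1/\max(n,2\kappa-1)$. Then almost every point of $\cM$ lies in $\cP_n(\tau)$.
\end{Theorem}

\begin{Remark}
The range of $\tau$ is optimal when $\kappa\leqslant(n+1)/2$. A curve has $\kappa=n$, so for curves we reach only $1/(2n-1)$. In the plane this is $1/3$; we make no claim to a record for the special case of power curves.
\end{Remark}

\begin{Example}
Let $k\geqslant2$ and $n=k(k+3)/2$. For almost all $x_1,x_2>0$, the vector $(x_1^ix_2^j)_{1\leqslant i+j\leqslant k}$ lies in $\cP_n(\tau)$ for every $\tau<1/n$.
\end{Example}
\begin{proof}
Take $\ell_0,\dots,\ell_\kappa$ as in the definition. Near a point where the map has rank exactly $1$, its image is the image of a line segment in the $(x_1,x_2)$-plane. Therefore the $\ell_i$ remain linearly independent on this segment, where they are polynomials of degree at most $k$ in one variable. So $\kappa\leqslant k\leqslant n/2$.
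\end{proof}

We will in fact allow different accuracies along and across the manifold.

\begin{Theorem}[Main theorem]\label{thm main}
Let $U\subset\R^d$ be an open ball, let $g:U\to\R^m$ be analytic, and suppose that the graph of $g$ is a non-degenerate manifold with curve index $\kappa$. Suppose that
\[0<\sigma\leqslant\tau<\frac{1}{\max(3,\,n-1,\,2\kappa-1)},\qquad d\sigma+m\tau<1.\]
Then for almost every $x\in U$ there are infinitely many prime vectors $(q,p',p'')\in\Z\times\Z^d\times\Z^m$ such that
\begin{equation}\label{eq main}
\Vert qx-p'\Vert_\infty<q^{-\sigma},\qquad \Vert qg(p'/q)-p''\Vert_\infty<q^{-\tau}.
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor dimension}
Let $\cM$ be non-degenerate, with $n\geqslant4$ and $\kappa\leqslant n/2$. If $1/n\leqslant\tau<1/(n-1)$ then
\[\dim_H(\cM\cap\cP_n(\tau))\geqslant\frac{n+1}{1+\tau}-m.\]
\end{Corollary}

For $\tau$ close to $1/n$, the right-hand side is the dimension that Beresnevich and Yang \cite{BY23} found for the corresponding set without any primality condition.

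We expect a zero-one law on every non-degenerate manifold, curves included. We have not proved this, even under the hypotheses of Theorem \ref{thm simple}.

\begin{Conjecture}
Let $\cM$ be non-degenerate and let $\psi:\mathbb{N}\to(0,\infty)$ be non-increasing. Then $\Vert qy-p\Vert_\infty<\psi(q)$ has infinitely many prime solutions for almost all or almost no $y\in\cM$, according as $\sum_{q\geqslant2}\psi(q)^n(\log q)^{-n-1}$ diverges or converges.
\end{Conjecture}

\section{The structure of the argument}

The solutions of \eqref{eq main} with $q\asymp N$ lie in a \emph{tube} around a ray. A tube may contain as few as $N^\varepsilon$ integer points, and we cannot find primes in so small a set. We therefore collect neighbouring tubes into a \emph{slab}, of dimensions
\[N\times\underbrace{H\times\dots\times H}_{d}\times\underbrace{\delta\times\dots\times\delta}_{m},\qquad \delta=N^{-\tau},\quad H=(N\delta)^{1/2}.\]
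At this scale the cone over $\cM$ cannot be distinguished from its tangent space. Such slabs, and the use of quantitative non-divergence to discard the exceptional ones, appear in work on rational points near manifolds such as \cite{BY23}. Our central result, Proposition \ref{prop slabs}, says that almost all slabs contain the expected number of prime points. As in \cite{HJ02}, an upper bound sieve then prevents these points from crowding into a few tubes.

Counting primes in a slab is a problem about linear inequalities. Green and Tao \cite{GT10} used Gowers norms to count prime solutions of linear equations, and Walker \cite{Wa21} did so for linear inequalities of fixed width. Our slabs are thinner than this by a power of $N$, and we cannot afford to lose any power of $\delta$. We work instead with the $n+1$ \emph{slices} of a slab, in each of which one coordinate is held constant. In Part \ref{part geometry} we show that the slices usually contain many well spread integer points; this is where the curve index enters. Moving along the slices turns the count into a count of simplices in a weighted hypergraph, with no loss of density.

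Such a count is controlled by cut norms. The steps in these norms range over the projection of a slice to a coordinate axis, which can be a very sparse set. However, it varies with the slab, and we show that the sum of boundedly many independent copies is spread over an interval of length nearly $H$. For bounded functions, the concatenation method of Tao and Ziegler \cite{TZ16}, in the form given by Kravitz, Kuca and Leng \cite{KKL24}, then gives control by a Gowers norm on intervals of that length (Part \ref{part pseudo}). The primes are Gowers uniform on almost all such intervals when $H>N^{1/3+\varepsilon}$, by a theorem of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite{MRSTT24}. This is the source of the condition $\tau<1/3$.

In Part \ref{part main} we pass from bounded functions to the primes, using the Hahn-Banach method of \cite{Go10,RTTV08} and the counting lemma of Conlon, Fox and Zhao \cite{CFZ15}, and we prove Theorem \ref{thm main}. The remaining results are deduced in Part \ref{part final}.

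\part{Preliminaries}

\section{Notation and conventions}

Fix $U,g,\sigma,\tau$ as in Theorem \ref{thm main}, and put
\[F(x)=(F_0(x),\dots,F_n(x)):=(1,x,g(x)).\]
The functions $F_i$ are positive, and linearly independent on every non-empty open set. In particular, for $i\neq j$ the gradient $\nabla(F_i/F_j)$ vanishes only on a null set. It therefore suffices to prove the theorem for almost every $x$ in a sufficiently small closed ball $B\subset U$ on which none of these gradients vanishes. Set
\[\beta:=\min\Big(\frac{1-3\tau}{6},\ \frac{1-(2\kappa-1)\tau}{2},\ 1-(n-1)\tau,\ 1-d\sigma-m\tau\Big)>0,\qquad c:=\frac{\beta}{6n+6}.\]
For a large integer $N$ we write
\[\delta:=N^{-\tau},\qquad\Delta:=N^{-\sigma},\qquad H:=(N\delta)^{1/2},\qquad L:=N^{-c}H,\]
so that
\begin{equation}\label{eq beta}
\min(HN^{-1/3},\ H\delta^{\kappa-1},\ N\delta^{n-1},\ N\Delta^d\delta^m)=N^\beta.
\end{equation}

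Implied constants and $o(1)$ terms may depend on $g,B,\sigma,\tau$, and are uniform in $x$. We write $\vert\cdot\vert$ for the Euclidean norm, $\Vert\theta\Vert$ for the distance from a real number $\theta$ to $\Z$, and $e(\theta):=e^{2\pi i\theta}$. The standard basis of $\R^{n+1}$ is $\mathbf{e}_0,\dots,\mathbf{e}_n$. If $\Gamma$ is a discrete subgroup of a Euclidean space, $\cov(\Gamma)$ is its covolume in its real span.

\section{Smooth weights}

\begin{Definition}
An invertible matrix $A$ is \emph{fine} if $\vert A^\tp\bk\vert\geqslant N^c$ for all non-zero integer vectors $\bk$. A probability measure on $\Z^k$ is \emph{well distributed} if, for each $q\leqslant N^{c/2}$, its reduction modulo $q$ is within $O(N^{-1/4})$ of uniform in total variation.
\end{Definition}

Translates, marginals and products of boundedly many well distributed measures are well distributed. So is the uniform measure on an interval of length at least $N^{1/3}$.

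\begin{Lemma}\label{lem poisson}
Let $A\in GL_k(\R)$ be fine, and let $v\in\R^k$. Let $\psi$ be a smooth probability density on $\R^k$, whose support and derivatives are bounded independently of $N$. Put $\omega(a):=\vert\det A\vert^{-1}\psi(A^{-1}(a+v))$ for $a\in\Z^k$. Then
\begin{enumerate}
\item $\sum_a\omega(a)=1+O(N^{-1})$;
\item $\vert\sum_a\omega(a)e(-\xi\cdot a)\vert\ll(1+\min_{\bk\in\Z^k}\vert A^\tp(\bk+\xi)\vert)^{-2}+N^{-1}$ for all $\xi\in\R^k$;
\item the probability measure proportional to $\omega$ is well distributed.
\end{enumerate}
\end{Lemma}
\begin{proof}
By Poisson summation the sum in (2) equals $\sum_\bk\widehat\psi(A^\tp(\bk+\xi))e((\bk+\xi)\cdot v)$. The points $A^\tp(\bk+\xi)$ are $N^c$-separated. So at most one has length less than $N^c/2$, and by the rapid decay of $\widehat\psi$ the others contribute $O_C(N^{-C})$ for every $C$. This gives (1) and (2). If $\xi\in q^{-1}\Z^k\setminus\Z^k$ with $q\leqslant N^{c/2}$, then all the points have length at least $N^{c/2}$, and the whole sum is $O_C(N^{-C})$. Fourier inversion modulo $q$ gives (3).
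\end{proof}

\part{Geometry of numbers}\label{part geometry}

\section{Slabs, tubes and slices}

Write vectors in $\R^{n+1}=\R\times\R^d\times\R^m$ as $\zeta=(\zeta_0,\zeta',\zeta'')$, and put $\iota\zeta'':=(0,0,\zeta'')$. For $t\in[-1,1]^d$, the slabs and tubes are parametrised by the linear maps
\begin{align*}
A_x\zeta&:=N\zeta_0F(x)+H\,DF(x)\zeta'+\delta\,\iota\zeta'',\\
T_{x,t}\zeta&:=A_x(\zeta_0,\ \zeta_0t+\Delta\zeta'/H,\ \zeta'').
\end{align*}
The matrix $(F(x),DF(x),\iota)$ is unipotent. Hence $\det A_x=NH^d\delta^m$, $\det T_{x,t}=N\Delta^d\delta^m$, and, as $\Delta\geqslant\delta$,
\begin{equation}\label{eq T}
\vert T_{x,0}^\tp\xi\vert\gg N\vert\xi\cdot F(x)\vert+\delta\vert\xi\vert\qquad(x\in B).
\end{equation}

For $0\leqslant j\leqslant n$ let $E_j:=\{z\in\R^{n+1}:z_j=0\}$, which we identify with $\R^n$ by deleting the $j$th coordinate. The slices are parametrised by the maps $S_{x,j}:\R^n\to E_j$ given by
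\[S_{x,j}(\zeta',\zeta''):=N^{-c}A_x(\zeta_0,\zeta',\zeta''),\]
where $\zeta_0$ is the unique number that makes the $j$th coordinate vanish. Since $\vert\zeta_0\vert\ll(H/N)\vert(\zeta',\zeta'')\vert$, the map $A_x^{-1}S_{x,j}$ has norm $O(N^{-c})$.

Let $\Pi$ be the projection onto $E_j$ along $F(x)$. Then $N^cS_{x,j}=\Pi\circ(H\,DF,\ \delta\iota)$, the map $\Pi\circ(DF,\iota)$ is an isomorphism, and $\Pi\circ DF=F_j\,D(F/F_j)$. It follows that $\vert\det(N^cS_{x,j})\vert\asymp H^d\delta^m$, and that
\begin{equation}\label{eq S}
\vert S_{x,j}^\tp\xi\vert\asymp L\,\vert\nabla(\xi\cdot F/F_j)(x)\vert+N^{-c}\delta\vert\xi\vert\qquad(x\in B,\ \xi\in E_j).
\end{equation}

\begin{Lemma}\label{lem taylor}
Let $x\in B$, $t\in[-1,1]^d$ and $y:=x+Ht/N$. Then
\begin{enumerate}
\item $T_{x,t}^{-1}T_{y,0}$ has norm $O(1)$;
\item each $z\in T_{x,t}([1,2]\times[-1,1]^n)$ satisfies
\[N\leqslant z_0\leqslant2N,\qquad\vert z_0y-z'\vert\ll\Delta,\qquad\vert z_0g(z'/z_0)-z''\vert\ll\delta.\]
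\end{enumerate}
\end{Lemma}
\begin{proof}
By Taylor's theorem, the columns of $T_{y,0}-T_{x,t}$ lie in the image of $\iota$ and have length $O(H^2/N+\Delta H/N)=O(\delta)$. Since $T_{x,t}^{-1}\iota=\delta^{-1}\iota$, this gives (1). If $z=T_{x,t}\zeta$ then
\[z_0=N\zeta_0,\qquad z'=z_0y+\Delta\zeta',\qquad z''=z_0g(x)+Dg(x)(z'-z_0x)+\delta\zeta''.\]
As $\vert z'/z_0-x\vert\ll H/N$, another application of Taylor's theorem gives (2).
\end{proof}

\section{Non-divergence}

The entries of $T_{x,0}$ and of the $S_{x,j}$, as functions of $x$, lie in a finite-dimensional space $\mathcal{V}$ of analytic functions on $U$ which does not depend on $N$. We include the constants in $\mathcal{V}$. We need the following form of the quantitative non-divergence theorem.

\begin{Lemma}[Kleinbock-Margulis]\label{lem KM}
If $B$ is small enough, there is $\alpha\in(0,1]$ with the following property. Let $k\leqslant n+1$, let $h:U\to GL_k(\R)$ have entries in $\mathcal{V}$, and let $Y\geqslant1$. Suppose that $\sup_{x\in B}\cov(h(x)\Gamma)\geqslant Y^{2n+2}$ for each non-zero subgroup $\Gamma\leqslant\Z^k$. Then, uniformly in $h$,
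\[\vol\{x\in B:\ \vert h(x)\bk\vert<Y\text{ for some }\bk\in\Z^k\setminus\{0\}\}\ll Y^{-\alpha}.\]
\end{Lemma}
\begin{proof}
The coordinates of $h(x)\bk_1\wedge\dots\wedge h(x)\bk_l$ lie in a fixed finite-dimensional space of analytic functions. By \cite[Proposition 3.4]{KM98}, all members of this space are $(C,\alpha)$-good near the centre of $B$, with the same $C$ and $\alpha$. Now apply \cite[Theorem 5.2]{KM98} to $Y^{-2}h$, with $\rho\asymp1$ and $\varepsilon=Y^{-1}$.
\end{proof}

\begin{Lemma}[Covolumes]\label{lem covolume}
For non-zero subgroups $\Gamma$ of $\Z^{n+1}\cap E_j$ and of $\Z^{n+1}$ respectively,
\[\sup_{x\in B}\cov(S_{x,j}^\tp\Gamma)\gg N^{\beta-nc},\qquad\sup_{x\in B}\cov(T_{x,0}^\tp\Gamma)\gg N^\beta.\]
Furthermore, $\sup_{x\in B}\vert S_{x,j}^\tp\xi\vert\gg L\vert\xi\vert$ for all $\xi\in E_j$.
\end{Lemma}
\begin{proof}
Let $V\leqslant E_j$ be a subspace of dimension $l\geqslant1$. Put $r:=1$ if $l\leqslant\kappa$, and $r:=2$ otherwise. If $\xi_1,\dots,\xi_l$ is a basis of $V$, then $F_j,\xi_1\cdot F,\dots,\xi_l\cdot F$ are linearly independent affine functions of $(x,g(x))$. By non-degeneracy (if $r=1$) or the definition of $\kappa$ (if $r=2$), the linear map
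\[V\to\R^d,\qquad\xi\mapsto\nabla(\xi\cdot F/F_j)(x)\]
has rank at least $r$ for some $x\in B$. The maximum over $x\in B$ of its $r$th largest singular value is therefore a positive continuous function of $V$. It is $\gg1$ by compactness of the Grassmannian.

For the maximising $x$, estimate \eqref{eq S} and the min-max principle show that $S_{x,j}^\tp\vert_V$ has $r$ singular values that are $\gg L$, and that all the others are $\gg N^{-c}\delta$. The case $l=1$ is the last assertion of the lemma. In general, take $V$ to be the span of $\Gamma$. As $\cov(\Gamma)\geqslant1$, we obtain
\[\cov(S_{x,j}^\tp\Gamma)\gg N^{-nc}H^r\delta^{l-r}\geqslant N^{-nc}\min(H\delta^{\kappa-1},N\delta^{n-1})\geqslant N^{\beta-nc}.\]

If $\Gamma\leqslant\Z^{n+1}$ has rank $l\leqslant n$, the same argument with \eqref{eq T} and the map $\xi\mapsto\xi\cdot F(x)$ gives $\cov(T_{x,0}^\tp\Gamma)\gg N\delta^{l-1}\geqslant N^\beta$ for some $x$. If $l=n+1$, the covolume is at least $\det T_{x,0}\geqslant N^\beta$.
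\end{proof}

Let $B^*$ be the set of $x\in B$ for which $A_x$ and $S_{x,0},\dots,S_{x,n}$ are all fine.

\begin{Corollary}\label{cor fine}
We have $\vol(B\setminus B^*)\ll N^{-c\alpha}$. For each $t\in[-1,1]^d$, the set of $x\in B$ for which $T_{x,t}$ is not fine has measure $O(N^{-c\alpha})$.
\end{Corollary}
\begin{proof}
Since $\beta-nc=(5n+6)c$, Lemma \ref{lem KM} applies to $S_{x,j}^\tp$ and $T_{x,0}^\tp$ with $Y=N^{2c}$. As $A_x^{-1}T_{x,0}$ is bounded, $\vert A_x^\tp\bk\vert\gg\vert T_{x,0}^\tp\bk\vert$, and the first claim follows. Similarly $\vert T_{x,t}^\tp\bk\vert\gg\vert T_{y,0}^\tp\bk\vert$ for $y=x+Ht/N$, by Lemma \ref{lem taylor}(1). The second claim follows, since $y\in B$ unless $x$ lies in a set of measure $O(H/N)$.
\end{proof}

\section{Projections of slices}

Fix a smooth, compactly supported probability density $\psi_0$ on $\R^n$. For $x\in B^*$, let $u_j$ be a random point of $\Z^{n+1}\cap E_j$ with law proportional to $\psi_0(S_{x,j}^{-1}u)$. This law is well distributed, by Lemma \ref{lem poisson}. For $i\neq j$ let $\mu_x^{ij}$ be the law of the coordinate $u_{j,i}$, which has size $O(L)$.

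From now on $\E_x$ denotes the average over $x\in B^*$, and $x_1,x_2,\dots$ denote independent uniform points of $B^*$.

\begin{Lemma}[Spreading]\label{lem spreading}
There is a power of two $r=O(1)$ such that, for $i\neq j$, with probability $1-O(N^{-1})$ one has
\[\Vert\mu_{x_1}^{ij}\ast\dots\ast\mu_{x_r}^{ij}\Vert_\infty\ll 1/L.\]
\end{Lemma}
\begin{proof}
Write $S_x:=S_{x,j}$ and $\mu_x:=\mu_x^{ij}$, and put $D_x(\theta):=\min_\bk\vert S_x^\tp(\bk+\theta\mathbf{e}_i)\vert$, where $\bk$ ranges over $\Z^{n+1}\cap E_j$. By Lemma \ref{lem poisson},
\begin{equation}\label{eq fourier}
\vert\widehat{\mu_x}(\theta)\vert\ll(1+D_x(\theta))^{-2}+N^{-1}.
\end{equation}
By \eqref{eq S} and the choice of $B$ we have $\vert S_x^\tp\mathbf{e}_i\vert\asymp L$. Set $Z:=N^{c/4}$ and $Y:=Z^{1/(2n+3)}$.

If $\vert\theta\vert\leqslant Z/L$ then, $S_x$ being fine, the minimum is attained at $\bk=0$. So $D_x(\theta)\gg L\vert\theta\vert$, and
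\begin{equation}\label{eq major}
\int_{\vert\theta\vert\leqslant Z/L}\vert\widehat{\mu_x}(\theta)\vert\,d\theta\ll1/L.
\end{equation}
We claim that, uniformly for $\Vert\theta\Vert>Z/L$,
\begin{equation}\label{eq minor}
\vol\{x\in B^*:D_x(\theta)<Y/2\}\ll Y^{-\alpha}.
\end{equation}

\textbf{Case 1:} $\vert q\theta-b\vert\leqslant Z/L$ for some integers $b$ and $1\leqslant q\leqslant Z$. If $x\in B^*$ and $\vert S_x^\tp(\bk+\theta\mathbf{e}_i)\vert<Y$, then $\vert S_x^\tp(q\bk+b\mathbf{e}_i)\vert\leqslant ZY+O(Z)<N^c$. Hence $q\bk+b\mathbf{e}_i=0$, so $q\mid b$ and $\Vert\theta\Vert\leqslant Z/L$. This is a contradiction, so the set in \eqref{eq minor} is empty.

\textbf{Case 2:} there are no such $b$ and $q$. We apply Lemma \ref{lem KM} on $\Z^n\times\Z$ to
\[h(x)(\bk,q):=(S_x^\tp(\bk+q\theta\mathbf{e}_i),\ q).\]
Let $\Gamma$ be a non-zero subgroup, and let $\Gamma_0$ be its intersection with $\Z^n\times\{0\}$. If $\Gamma_0\neq0$ then $\cov(h(x)\Gamma)\geqslant\cov(S_x^\tp\Gamma_0)$, because the last coordinate is an integer. By Lemma \ref{lem covolume}, the supremum of this is $\gg N^{\beta-nc}\geqslant Z$. If $\Gamma_0=0$ then $\Gamma$ is generated by one vector $(\bk,q)$ with $q\neq0$, and the last part of Lemma \ref{lem covolume} gives
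\[\sup_{x\in B}\vert h(x)(\bk,q)\vert\gg L\Vert q\theta\Vert+\vert q\vert\geqslant Z.\]
As $Z=Y^{2n+3}$, the hypothesis of Lemma \ref{lem KM} holds for large $N$. Its conclusion, for the vectors $(\bk,1)$, implies \eqref{eq minor}.

By \eqref{eq fourier} and \eqref{eq minor}, $\E_x\vert\widehat{\mu_x}(\theta)\vert\ll Y^{-\alpha}$ when $\Vert\theta\Vert>Z/L$. By independence, for a large enough constant $r$,
\[\E\int_{Z/L<\vert\theta\vert\leqslant1/2}\ \prod_{l\leqslant r}\vert\widehat{\mu_{x_l}}(\theta)\vert\,d\theta\ll N^{-2}.\]
So this integral is at most $1/N$ with probability $1-O(N^{-1})$. Together with \eqref{eq major} and Fourier inversion, this proves the lemma.
\end{proof}

\part{Pseudorandomness}\label{part pseudo}

\section{Cut norms}

Choose $C_0$ such that $2/C_0\leqslant F_i\leqslant C_0/3$ on $B$ for all $i$, and put $J:=[N/C_0,C_0N]$. Let $G:=\Z/P\Z$, where $P:=\lceil2C_0N\rceil$. We identify $G$ with $\{1,\dots,P\}$, and write $\langle f,f'\rangle:=\E_{y\in G}f(y)f'(y)$.

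We use the Gowers-Cauchy-Schwarz inequality in the following form (see \cite[Appendix B]{GT10}). If $h_1,\dots,h_k$ are independent random variables, and each function $b_l(h)$ is bounded by $1$ and does not depend on $h_l$, then for real-valued $\Theta$
\begin{equation}\label{eq GCS}
\Big\vert\E\,\Theta(h)\prod_{l\leqslant k}b_l(h)\Big\vert^{2^k}\leqslant\E\prod_{\epsilon\in\{0,1\}^k}\Theta(h^{(\epsilon)}).
\end{equation}
Here $h^{(0)},h^{(1)}$ are independent copies of $h$, and $h^{(\epsilon)}:=(h_l^{(\epsilon_l)})_{l\leqslant k}$.

\begin{Definition}
Let $\bmu=(\mu_1,\dots,\mu_k)$ be a list of finitely supported probability measures on $\Z$, let $h$ have the product law, and write $\Sigma h:=h_1+\dots+h_k$. For $f:G\to\R$ put
\begin{gather*}
[f]_{y,\bmu}:=\sup\E_hf(y+\Sigma h)\prod_lb_l(h),\qquad\Vert f\Vert_{\bmu}:=\E_{y\in G}[f]_{y,\bmu},\\
\Box(f;\bmu):=\E_{y\in G}\E_{h^{(0)},h^{(1)}}\prod_\epsilon f(y+\Sigma h^{(\epsilon)}),
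\end{gather*}
the supremum being over real functions $b_l$ as in \eqref{eq GCS}. A \emph{$\bmu$-dual function} is a function $\phi(z)=\E_h\prod_lb_l(z-\Sigma h,h)$, where $b_l:G\times\Z^k\to[-1,1]$ and $b_l(y,h)$ does not depend on $h_l$.
\end{Definition}

Thus $\Vert f\Vert_{\bmu}$ is the maximum of $\langle f,\phi\rangle$ over $\bmu$-dual functions $\phi$. We have
\begin{equation}\label{eq compare}
\Vert f\Vert_{\bmu}^{2^k}\leqslant\Box(f;\bmu),\qquad\text{and}\qquad\Box(f;\bmu)\leqslant\Vert f\Vert_{\bmu}\ \text{ if }\vert f\vert\leqslant1;
\end{equation}
the first by \eqref{eq GCS}, and the second by fixing $h^{(1)}$. For two lists $\bmu$ and $\bpi$,
\begin{equation}\label{eq inductive}
\Box(f;\bmu,\bpi)=\E_{h^{(0)},h^{(1)}\sim\bmu}\,\Box\Big(\prod_\epsilon f(\cdot+\Sigma h^{(\epsilon)});\bpi\Big).
\end{equation}
Finally, the product of a $\bmu$-dual function and a $\bpi$-dual function is a $(\bmu,\bpi)$-dual function. Indeed, if these are defined by $b_l(y,h)$ and $b'_l(y,h')$, then their product is defined by the functions $b_l(y+\Sigma h',h)$ and $b'_l(y+\Sigma h,h')$.

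\section{Concatenation}

The next lemma is a version of the concatenation theorem of \cite{KKL24}. We give the proof for completeness.

\begin{Lemma}[Concatenation]\label{lem concat}
Let $r$ be a power of two, and let $\bmu_x=(\mu_{1,x},\dots,\mu_{n,x})$ be a list depending on a random parameter $x$. There is a list $\mathcal{L}$ of length $s\geqslant n$ such that, for all $f:G\to[-1,1]$,
\[(\E_x\Box(f;\bmu_x))^C\leqslant\E_{x_1,x_2,\dots}\Box(f;\mathcal{L}).\]
Each entry of $\mathcal{L}$ has the form $\mu_{l,x_{a_1}}\ast\dots\ast\mu_{l,x_{a_r}}$ with $a_1,\dots,a_r$ distinct, and $s$ and $C\geqslant1$ depend only on $n$ and $r$.
\end{Lemma}
\begin{proof}
We first show that, for a random list $(\bpi_x,\mu_x)$ of length $k$,
\begin{equation}\label{eq step}
(\E_x\Box(f;\bpi_x,\mu_x))^{4^k}\leqslant\E_{x,x'}\Box(f;\bpi_x,\bpi_{x'},\mu_x\ast\mu_{x'}).
\end{equation}
We have $\Box(f;\bpi_x,\mu_x)=\langle f,\mathcal{D}_x\rangle$, where
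\[\mathcal{D}_x(y):=\E_{h,h'}\prod_{\epsilon\neq0}f\Big(y+\sum_l\epsilon_l(h'_l-h_l)\Big).\]
By Cauchy-Schwarz, $(\E_x\langle f,\mathcal{D}_x\rangle)^2\leqslant\E_{x,x'}\langle\mathcal{D}_x,\mathcal{D}_{x'}\rangle$. Expand this, using variables $u,u'$ for $\mathcal{D}_{x'}$, and substitute $y=z+\Sigma h+\Sigma u$. A factor of $\mathcal{D}_x$ having $\epsilon_l=1$ for some $l<k$ no longer depends on $h_l$, and likewise for $\mathcal{D}_{x'}$ and $u_l$. The two remaining factors are
\[f\Big(z+\sum_{l<k}(h_l+u_l)+h'_k+u_k\Big)\qquad\text{and}\qquad f\Big(z+\sum_{l<k}(h_l+u_l)+h_k+u'_k\Big),\]
and the second does not depend on the pair $(h'_k,u_k)$. Apply \eqref{eq GCS}, with $\Theta$ equal to the first of these factors, in the $2k-1$ variables $h_l,u_l$ (for $l<k$) and $(h'_k,u_k)$. Averaging over the other variables by Jensen's inequality gives \eqref{eq step}.

Now declare $a$ entries of a random list to be \emph{active}, and the rest \emph{passive}. We claim that an inequality as in the lemma holds with a list $\mathcal{L}$, no shorter than the original, in which each entry is either a passive entry evaluated at one sample, or the convolution of two copies of an active entry evaluated at distinct samples. We induct on $a$, the case $a=0$ being trivial.

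Apply \eqref{eq step} with $\mu_x$ active. This leaves $a-1$ active entries indexed by $x$, and $a-1$ indexed by $x'$. Fix $x$, and absorb the former into $f$ using \eqref{eq inductive}. Apply the inductive hypothesis in the parameter $x'$, treating all the other remaining entries as passive. Then use Jensen's inequality, and undo \eqref{eq inductive}. Finally, fix all the samples of $x'$, and apply the inductive hypothesis in the parameter $x$ to the $a-1$ entries that are still active. The claim follows.

Applying the claim $\log_2r$ times, with all entries active and with the whole tuple of samples as the new parameter, proves the lemma.
\end{proof}

Let $\bmu_x^i:=(\mu_x^{ij})_{j\neq i}$. Fix $r$ as in Lemma \ref{lem spreading}, and then $s$ as in Lemma \ref{lem concat}. Choose $C_1$ such that all $r$-fold convolutions of the measures $\mu_x^{ij}$ are supported in $[-C_1L,C_1L]$. Let $\upsilon$ be the uniform measure on the integers of this interval, and let $\bup$ be the list of $s$ copies of $\upsilon$.

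\begin{Proposition}\label{prop bounded}
There is $\eta\in(0,1)$ such that, for all $i$ and all $f:G\to[-1,1]$,
\[\E_x\Vert f\Vert_{\bmu_x^i}\ll(\Vert f\Vert_{\bup}+N^{-1})^\eta.\]
\end{Proposition}
\begin{proof}
By \eqref{eq compare} and Lemma \ref{lem concat}, $(\E_x\Vert f\Vert_{\bmu_x^i})^{2^nC}\leqslant\E\,\Box(f;\mathcal{L})$. By Lemma \ref{lem spreading}, with probability $1-O(N^{-1})$ every entry of $\mathcal{L}$ is pointwise $\ll\upsilon$. Since $s\geqslant2$, the integrand in \eqref{eq inductive} is non-negative when $\bmu$ is a single entry. Replacing the entries one at a time, we find that $\Box(f;\mathcal{L})\ll\Box(f;\bup)\leqslant\Vert f\Vert_{\bup}$.
\end{proof}

\section{The $W$-trick and sieve weights}

Let $w=w(N)$ tend to infinity sufficiently slowly, and put $W:=\prod_{p\leqslant w}p$, so that $W\leqslant\log N$. Let $R:=N^{c/(100\cdot4^s)}$. Fix a smooth function $\chi:\R\to[0,1]$, supported on $[-1,1]$ and with $\chi(0)=1$, and put $c_\chi:=\int_0^\infty\vert\chi'\vert^2$. Define
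\begin{align*}
\lambda(y)&:=\frac{\varphi(W)}{W}\log(Wy+1)\,1_{Wy+1\text{ prime}},\\
\nu(y)&:=\frac{\varphi(W)\log R}{Wc_\chi}\Big(\sum_{k\mid Wy+1}\mu(k)\chi\Big(\frac{\log k}{\log R}\Big)\Big)^2,
\end{align*}
where $\mu(k)$ is the M\"obius function. On $J$ we have $\lambda\ll\log N$ and $\lambda\leqslant K\nu$, for a constant $K\geqslant1$. Put $f_0:=(\lambda-1)1_J$, viewed as a function on $G$.

\begin{Lemma}[Linear forms]\label{lem forms}
Let $\ell_1,\dots,\ell_k$, where $k\leqslant4^s$, be distinct non-zero linear forms in $O(1)$ variables with coefficients in $\{0,1\}$. If $h$ is a random vector with a well distributed law, then $\E\prod_i\nu(\ell_i(h))=1+o(1)$.
\end{Lemma}
\begin{proof}
When $h$ is uniform on a cube of side $N$, this is the estimate of Green and Tao, in the form stated in \cite[Proposition 8.3]{CFZ14}. The product expands into at most $R^{2k}$ terms. Each is bounded by $O(\log^kN)$, and is periodic modulo some $q\leqslant R^{2k}\leqslant N^{c/2}$. Any two well distributed laws therefore give the same expectation, up to $O(N^{c/2-1/4}\log^kN)$.
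\end{proof}

Our other input on the primes is the following.

\begin{Theorem}[{\cite[Theorem 1.3(i)]{MRSTT24}}]\label{thm MRSTT}
Fix $s\geqslant1$ and $\varepsilon>0$. Let $X^{1/3+\varepsilon}\leqslant H_1\leqslant X^{1-\varepsilon}$, where $X$ is large enough in terms of $w$. Then
\[\Big\Vert\frac{\varphi(W)}{W}\Lambda(W\cdot+1)-1\Big\Vert_{U^s(y,y+H_1]}=o_{w\to\infty}(1)\]
for all $y\in[X,2X]$ outside a set of measure $O(X\log^{-2}X)$. Here $\Lambda$ is the von Mangoldt function, and the norm is the normalised Gowers norm on the interval.
\end{Theorem}

Let $L':=\lfloor N^{-c}L\rfloor$, so that $N^{1/3+\beta/2}\leqslant L'\leqslant N^{1/2}$ by \eqref{eq beta}. Let $\bup'$ be the list of $s$ copies of the uniform measure on $\{1,\dots,L'\}$.

\begin{Lemma}\label{lem uniform}
\begin{enumerate}
\item $\Vert\nu-1\Vert_{\bmu}=o(1)$, uniformly over lists $\bmu$ of at most $2s$ well distributed measures supported on integers of size $O(L)$.
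\item $\Vert f_0\Vert_{\bup'}=o(1)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), the $O(L)$ values of $y$ for which $y+\Sigma h$ can leave $\{1,\dots,P\}$ contribute $O(LN^{-1}R^2\log N)=o(1)$. For any other $y$, apply \eqref{eq GCS}, absorb $y$ into $h_1^{(0)}$ and $h_1^{(1)}$, and expand. Lemma \ref{lem forms} then gives $[\nu-1]_{y,\bmu}=o(1)$.

For (2), observe that $[f]_{y,\bup'}\ll\Vert f\Vert_{U^s(y,y+sL']}$ whenever $(y,y+sL']\subset J$. Indeed, since $s\geqslant2$, the conditions $1\leqslant h_l\leqslant L'$ can be absorbed into the functions $b_l$. One may then restrict $f$ to the interval, let each $h_l$ range over $\Z/10sL'\Z$, and apply \eqref{eq GCS}. Now use Theorem \ref{thm MRSTT} for $O(1)$ values of $X\asymp N$. The exceptional $y$ contribute $O(1/\log N)$, and the $y$ near the ends of $J$ contribute $o(1)$. The proper prime powers also contribute $o(1)$, because $\Vert f\Vert_{\bup'}\leqslant\E\vert f\vert$.
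\end{proof}

\part{The main argument}\label{part main}

\section{Transferring to the primes}

\begin{Proposition}\label{prop transfer}
For each $i$ we have $\E_x\Vert f_0\Vert_{\bmu_x^i}=o(1)$.
\end{Proposition}
\begin{proof}
Choose $\bmu_x^i$-dual functions $\phi_x$ with $\langle f_0,\phi_x\rangle=\Vert f_0\Vert_{\bmu_x^i}$. This can be done measurably, as the functions $b_l$ may be taken from a finite set of $\pm1$-valued functions. Put $\Phi:=\E_x\phi_x$, so that $\vert\Phi\vert\leqslant1$. We must show that $\langle f_0,\Phi\rangle=o(1)$.

Fix $\varepsilon\in(0,1)$, and let $\mathcal{C}$ be the convex hull of the $\bup$-dual functions. By the Hahn-Banach theorem and Proposition \ref{prop bounded},
\[\min_{\Phi_1\in M\mathcal{C}}\E\vert\Phi-\Phi_1\vert=\max_{\vert f\vert\leqslant1}\big(\langle f,\Phi\rangle-M\Vert f\Vert_{\bup}\big)\leqslant\sup_{\theta\geqslant0}\big(C(\theta+N^{-1})^\eta-M\theta\big).\]
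This is at most $\varepsilon$ if $M=M(\varepsilon)$ and $N$ are large. Let $\Phi_1$ attain the minimum. Let $Q$ be a polynomial that is within $\varepsilon$ of the function $\max(-1,\min(\cdot,1))$ on $[-M,M]$. Since $\vert\Phi\vert\leqslant1$ and $\vert\Phi_1\vert\leqslant M$, we have $\E(\Phi-Q(\Phi_1))^2\ll\varepsilon$.

A product of boundedly many $\bup$-dual functions is uniformly within $O(N^{-c})$ of an average of $\bup'$-dual functions. To see this, note that for every $u\in\{1,\dots,L'\}^s$ we may shift $h$ by $u$, to get
\[\phi(z)=\E_{h\sim\bup}\prod_lb_l\big((z-\Sigma u)-\Sigma h,\ h+u\big)+O(N^{-c}).\]
Multiply these identities, with the same $u$ in each, and average over $u$. For fixed $y$ and $h$, the function $b_l(y-\Sigma h,h+u)$ does not depend on $u_l$, as required.

Consequently there is a linear combination $\Phi_2$ of $\bup'$-dual functions, with coefficients of total size $O_\varepsilon(1)$, such that $\E(\Phi-\Phi_2)^2\ll\varepsilon$ for large $N$. By Lemma \ref{lem uniform}(2), $\langle f_0,\Phi_2\rangle=o(1)$.

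The function $(\Phi-\Phi_2)^2$ is a combination, of total weight $O_\varepsilon(1)$, of dual functions for the lists $(\bmu_x^i,\bmu_{x'}^i)$, $(\bmu_x^i,\bup')$ and $(\bup',\bup')$. Lemma \ref{lem uniform}(1) therefore gives $\langle\nu-1,(\Phi-\Phi_2)^2\rangle=o(1)$, and it also gives $\E\nu=1+o(1)$. As $\vert f_0\vert\leqslant K\nu+1$, Cauchy-Schwarz yields
\[\vert\langle f_0,\Phi-\Phi_2\rangle\vert^2\leqslant\E(K\nu+1)\cdot\langle K\nu+1,(\Phi-\Phi_2)^2\rangle\ll\varepsilon+o(1).\]
Since $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

\section{Counting primes in slabs}

We recall the counting lemma for simplices. Let $u_0,\dots,u_n$ be independent random variables, each taking finitely many values. For each $i$, let $\nu_i,\gamma_i,\widetilde\gamma_i$ be non-negative functions of $(u_j)_{j\neq i}$, with $\gamma_i\leqslant\nu_i$ and $\widetilde\gamma_i\leqslant1$. All of these may depend on $N$.

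\begin{Theorem}[{\cite[Theorem 2.17]{CFZ15}}]\label{thm CFZ}
Suppose that every subproduct of
\[\prod_{i=0}^n\ \prod_{\epsilon\in\{0,1\}^{\{j:\,j\neq i\}}}\nu_i(u^{(\epsilon)})\]
has expectation $1+o(1)$. For each $\varepsilon>0$ there is $\varepsilon'=\varepsilon'(\varepsilon,n)>0$ for which the following holds when $N$ is large. If $\vert\E(\gamma_i-\widetilde\gamma_i)\prod_{j\neq i}b_j\vert\leqslant\varepsilon'$ for all $i$, and for all $\{0,1\}$-valued functions $b_j$ depending on neither $u_i$ nor $u_j$, then $\vert\E\prod_i\gamma_i-\E\prod_i\widetilde\gamma_i\vert\leqslant\varepsilon$.
\end{Theorem}

\noindent In \cite{CFZ15} the $u_j$ are uniform. The general case follows by approximating the probabilities by rationals and repeating vertices.

Fix smooth probability densities $\psi$ and $\rho$, supported on $[1,2]\times[-1,1]^n$ and $[-1,1]^d$ respectively. Put $v:=W^{-1}(1,\dots,1)$. For $a\in\Z^{n+1}$, define the tube and slab weights
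\[\omega_{x,t}(a):=\frac{\psi(T_{x,t}^{-1}(a+v))}{\det T_{x,t}},\qquad\Omega_x(a):=\int\omega_{x,t}(a)\rho(t)\,dt.\]
A change of variables shows that $\Omega_x(a)=\Psi(A_x^{-1}(a+v))/\det A_x$, where
\[\Psi(\zeta):=\zeta_0^{-d}\int_{\R^d}\psi(\zeta_0,\xi,\zeta'')\,\rho\Big(\frac{\zeta'-\Delta\xi/H}{\zeta_0}\Big)\,d\xi.\]
This is a probability density whose support and derivatives are bounded independently of $N$. So Lemma \ref{lem poisson} applies to $\Omega_x$ when $x\in B^*$. Every point within $O(H)$ of the support of $\Omega_x$ has all its coordinates in $J$.

\begin{Proposition}[Primes in almost all slabs]\label{prop slabs}
We have
\[\E_x\Big\vert\sum_{a\in\Z^{n+1}}\Omega_x(a)\prod_{i=0}^n\lambda(a_i)-1\Big\vert=o(1).\]
\end{Proposition}
\begin{proof}
Given $x\in B^*$, let $a$ have law proportional to $\Omega_x$. Independently, let $u_0,\dots,u_n$ be the random points of the slices, and put $u:=u_0+\dots+u_n$. Then $\vert A_x^{-1}u\vert\ll N^{-c}$. By the mean value theorem, and Lemma \ref{lem poisson}(1) applied to a larger bump function, $\sum_a\vert\Omega_x(a-u)-\Omega_x(a)\vert\ll N^{-c}$. Since $u_{i,i}=0$, it follows that
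\[\sum_a\Omega_x(a)\prod_i\lambda(a_i)=\E_a\,\mathcal{N}(x,a)+o(1),\qquad\mathcal{N}(x,a):=\E_{u_0,\dots,u_n}\prod_i\lambda\Big(a_i+\sum_{j\neq i}u_{j,i}\Big).\]

Next we show that $\mathbb{P}(a_i=y)\ll1/N$ for all $i$ and $y$. Two points of the support of $\Omega_x$ with the same $i$th coordinate differ by an integer point of $N^cS_{x,i}([-C,C]^n)$, for a constant $C$. The matrix $N^cS_{x,i}$ is fine, so by Lemma \ref{lem poisson}(1) there are $O(H^d\delta^m)$ such points. Each value of $a$ has probability $O(1/(NH^d\delta^m))$, and the bound follows. Proposition \ref{prop transfer} now gives
\begin{equation}\label{eq cut small}
\E_x\E_a[f_0]_{a_i,\bmu_x^i}\ll\E_x\Vert f_0\Vert_{\bmu_x^i}=o(1).
\end{equation}

For fixed $x$ and $a$, we apply Theorem \ref{thm CFZ} with
\[\nu_i:=\nu\Big(a_i+\sum_{j\neq i}u_{j,i}\Big),\qquad\gamma_i:=\frac1K\lambda\Big(a_i+\sum_{j\neq i}u_{j,i}\Big),\qquad\widetilde\gamma_i:=\frac1K.\]
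The variables $u_{j,i}^{(0)},u_{j,i}^{(1)}$ (for $i\neq j$) have a well distributed joint law. Each $a_i$ can be absorbed by translating both copies of one variable $u_{j,i}$. There are $(n+1)2^n\leqslant4^s$ linear forms, and they are distinct. So Lemma \ref{lem forms} verifies the hypothesis on the $\nu_i$, uniformly in $x$ and $a$.

Furthermore, $\vert\E(\gamma_i-\widetilde\gamma_i)\prod_{j\neq i}b_j\vert\leqslant[f_0]_{a_i,\bmu_x^i}$. Here the $b_j$ may depend on the whole vectors $u_l$, and not just on their $i$th coordinates. But each $u_l$ can be written as a function of $u_{l,i}$ and an independent auxiliary variable, and we may condition on the auxiliary variables.

By \eqref{eq cut small} and Theorem \ref{thm CFZ}, $\mathcal{N}(x,a)\to1$ in probability. Since also $0\leqslant\mathcal{N}(x,a)\leqslant K^{n+1}\E\prod_i\nu_i\ll1$, we conclude that $\E_x\E_a\vert\mathcal{N}(x,a)-1\vert=o(1)$.
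\end{proof}

\section{From slabs to tubes}

\begin{proof}[Proof of Theorem \ref{thm main}]
The hypotheses persist if $\sigma$ and $\tau$ are increased by the same small amount. So it is enough to prove the theorem with both right-hand sides of \eqref{eq main} multiplied by $\log^3q$. Fix $q_0$, and let $\mathcal{E}$ be the set of $x\in B$ for which these weakened inequalities have no prime solution with $q\geqslant q_0$. We must show that $\vol(\mathcal{E})=0$.

Put
\[\mathcal{R}(x,t):=\sum_a\omega_{x,t}(a)\prod_i\lambda(a_i),\qquad\mathcal{R}_0(x,t):=\sum_a\omega_{x,t}(a).\]
By Proposition \ref{prop slabs} and Corollary \ref{cor fine},
\begin{equation}\label{eq final}
\int_{\mathcal{E}\cap B^*}\int\mathcal{R}(x,t)\rho(t)\,dt\,dx=\vol(\mathcal{E})+o(1).
\end{equation}

We first discard the tubes that are not fine. For $x\in B^*$, let $\mathcal{T}_x$ be the set of $t\in[-1,1]^d$ for which $T_{x,t}$ is not fine. By Lemma \ref{lem poisson}(1), we have $\int\mathcal{R}_0(x,t)\rho(t)\,dt=\sum_a\Omega_x(a)=1+O(N^{-1})$, and $\mathcal{R}_0(x,t)=1+O(N^{-1})$ whenever $T_{x,t}$ is fine. Subtracting,
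\[\int_{\mathcal{T}_x}\mathcal{R}_0(x,t)\rho(t)\,dt=\int_{\mathcal{T}_x}\rho(t)\,dt+O(N^{-1}).\]
The integral of this over $x\in B^*$ is $O(N^{-c\alpha})$, by Corollary \ref{cor fine}. As $\mathcal{R}\ll\mathcal{R}_0\log^{n+1}N$, these tubes contribute $o(1)$ to \eqref{eq final}.

If $T_{x,t}$ is fine then, by Lemmas \ref{lem poisson}(3) and \ref{lem forms},
\[\mathcal{R}(x,t)\leqslant K^{n+1}\sum_a\omega_{x,t}(a)\prod_i\nu(a_i)\ll1.\]

Finally, suppose that $a$ contributes to $\mathcal{R}(x,t)$. Then $(q,p',p''):=W(a+v)$ is a prime vector. With $y:=x+Ht/N$, Lemma \ref{lem taylor}(2) gives $WN\leqslant q\leqslant2WN$ and
\[\vert qy-p'\vert\ll W\Delta\ll q^{-\sigma}\log^2q,\qquad\vert qg(p'/q)-p''\vert\ll W\delta\ll q^{-\tau}\log^2q.\]
For large $N$ this means that $y\notin\mathcal{E}$. Hence \eqref{eq final} implies
\[\vol(\mathcal{E})\ll\int\vol\{x\in\mathcal{E}:\ x+Ht/N\notin\mathcal{E}\}\,\rho(t)\,dt+o(1).\]
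The set $\mathcal{E}$ does not depend on $N$, and $H/N\to0$. By the continuity of translation in $L^1$, the right-hand side tends to zero. So $\vol(\mathcal{E})=0$.
\end{proof}

\part{Final deductions}\label{part final}

\section{Exponents and Hausdorff dimension}

After permuting coordinates, $\cM$ is locally the graph of an analytic function $g$ over a ball $U$. Each such piece is non-degenerate, with curve index at most that of $\cM$. Countably many pieces cover $\cM$, and so we may work with one of them.

\begin{proof}[Proof of Theorem \ref{thm general}]
Choose $\tau'$ with $\tau<\tau'<1/\max(n,2\kappa-1)$. Then $\tau'<1/3$, since $\kappa=2$ when $n=2$. So Theorem \ref{thm main} applies with both exponents equal to $\tau'$. As $g$ is locally Lipschitz, the resulting prime vectors satisfy $\vert qg(x)-p''\vert\ll_xq^{-\tau'}$. Therefore $(x,g(x))\in\cP_n(\tau)$ for almost every $x$.
\end{proof}

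For the corollary we follow the use of mass transference in \cite{BLVV17}. The principle of Beresnevich and Velani \cite{BV06} implies the following. Suppose that $r_k\to0$, and that almost every point of $U$ lies in infinitely many of the cubes with centres $z_k$ and radii $r_k$. Then, for $\theta\geqslant1$, the set of points of $U$ that lie in infinitely many of the cubes with centres $z_k$ and radii $r_k^\theta$ has Hausdorff dimension at least $d/\theta$.

\begin{proof}[Proof of Corollary \ref{cor dimension}]
Here $\max(3,n-1,2\kappa-1)=n-1$. Take $\tau<\tau'<1/(n-1)$ and $0<\sigma<(1-m\tau')/d$. Since $\tau'>1/n$, we have $\sigma<\tau'$.

Consider the prime vectors with $p'/q\in U$ and $\Vert qg(p'/q)-p''\Vert_\infty<q^{-\tau'}$. By Theorem \ref{thm main}, almost every point of $U$ lies in infinitely many of the cubes with centres $p'/q$ and radii $q^{-1-\sigma}$. Hence the set of $x\in U$ lying in infinitely many of the cubes with radii $q^{-1-\tau'}$ has dimension at least $d(1+\sigma)/(1+\tau')$. As above, each such $x$ has $(x,g(x))\in\cP_n(\tau)$. Letting $\sigma\to(1-m\tau')/d$ and then $\tau'\to\tau$, we obtain the lower bound
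\[\frac{d+1-m\tau}{1+\tau}=\frac{n+1}{1+\tau}-m.\qedhere\]
\end{proof}

\end{document}
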